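# PARTIAL AUTOMORPHISMS, TRIDIAGONAL OPERATORS AND AN ELEMENTARY PROOF OF EXEL'S EXACT SEQUENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Exel's generalized Pimsner–Voiculescu exact sequence for a partial automorphism of a C\*-algebra. No separability is assumed.

The difficult step is to show that the Toeplitz algebra has the same K-theory as its coefficient algebra. We observe that every $K_1$-class of the Toeplitz algebra contains a tridiagonal Toeplitz operator, and that one step of Gaussian elimination gives a formula deforming this operator to a constant. This replaces the universal property of the Toeplitz algebra, the construction of an inverse in KK-theory and the computation of Kasparov products.

We also include a direct proof of Exel's structure theorem for regular semi-saturated circle actions.

## 1. Introduction

When a C\*-algebra is built from a smaller one together with some dynamics, one hopes to read off its K-groups from these data. For the crossed product by an automorphism, this is achieved by the exact sequence of Pimsner and Voiculescu [15]. Exel [7] showed that it is enough to have a partial automorphism $\Theta=(\theta,I,J)$, that is, an isomorphism $\theta\colon I\to J$ between two ideals of a C\*-algebra $A$. He attached to it a covariance algebra $C^*(A,\Theta)$ and obtained, for separable $A$, a cyclic exact sequence

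$$\cdots\longrightarrow K_n(J)\xrightarrow{\ i_*-\theta^{-1}_*\ }K_n(A)\xrightarrow{\ i_*\ }K_n(C^*(A,\Theta))\longrightarrow K_{n-1}(J)\longrightarrow\cdots$$

(Theorem 7.1 in [7]). Our aim is an elementary proof of this result, valid for every $A$. It appears below as Theorem (6.1).

The sequence comes from a Toeplitz extension $0\to\Lambda\to\mathcal E\to C^*(A,\Theta)\to0$, and the difficulty lies in showing that $A\subseteq\mathcal E$ induces an isomorphism in K-theory. Exel's argument, which descends from Cuntz [4], has three stages. First a universal property is established for $\mathcal E$. Then a candidate for the inverse is built from a pair of representations. Finally the two compositions are computed, one of them through a homotopy of representations supplied by the universal property. Pimsner [14] carried this method over to C\*-correspondences. Katsura's version ([10], Theorem 8.6 and Appendix C) covers all covariance algebras and needs neither separability nor KK-theory, but it keeps the three stages. So does Lescure's recent treatment of rings [12].

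None of these stages occurs here. The algebra $\mathcal E$ is generated by the tridiagonal operators

$$x=a\otimes1+b\otimes S+c\otimes S^*,$$

where $S$ is the unilateral shift. Row and column operations therefore bring any invertible matrix over $\mathcal E$ to this form, with matrix coefficients. Now, deleting the first row and column of $x$ leaves $x$ itself. If $x$ is invertible we may thus use that block as a pivot, and we find

$$x=(1+ch\otimes S^*)(h^{-1}\otimes1)(1+hb\otimes S),$$

where $h$ is the top left entry of $x^{-1}$, and where $ch$ and $hb$ have spectral radius less than one. Scaling $S$ and $S^*$ to zero deforms $x$ to $h^{-1}\otimes1$, a matrix over $A$. The deformation is continuous in $x$, so it gives injectivity as well as surjectivity. The same principle identifies $K_*(\Lambda)$ with $K_*(J)$ in a few lines, so we need not even quote the Morita invariance of K-theory.

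The ingredients are classical. The reduction to degree one is Higman's trick [9]. It was used by Atiyah and Bott [1] to prove periodicity, and by Pimsner and Voiculescu [15] to find generators for $K_1$ of a crossed product. These two arguments are the closest ancestors of ours. The displayed formula is a canonical Wiener–Hopf factorization [8]. For the use of Schur complements to produce such factorizations see [5], and for related uses see [11] and [17]. What is new, as far as we know, is to linearize inside the Toeplitz algebra, rather than in its quotient, and to use the factorization as a retraction onto the coefficients.

The extension itself is Exel's, so our sequence has the same connecting maps as his. His proof also yields a KK-equivalence between $A$ and $\mathcal E$. This is not part of the statement of his theorem, and we do not obtain it.

Section (2) contains the linearization principle, and section (3) recalls the definition of $C^*(A,\Theta)$. Apart from that definition, nothing from [7] is assumed. In section (4), which is not needed afterwards, we prove the other main result of [7], its structure theorem. Section (5) constructs the Toeplitz extension and the factorization, and section (6) derives the exact sequence.

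Ideals are closed and two-sided. For an operator $v$ we write $v_n=v^n$ if $n\ge0$ and $v_n=(v^*)^{-n}$ if $n<0$. This notation will be used only for the operators called $u$ and $S$.

## 2. Linear Representatives in K-Theory

Let $D$ be a C\*-algebra and let $\tilde D$ be $D$ with a unit adjoined.

**2.1. Definition.** *For a linear subspace $V\subseteq D$, let $G_k(V)$ be the set of invertible elements of $M_k(\tilde D)$ which lie in $1+M_k(V)$. We say that $V$ generates $D$ if the finite products of elements of $V$ span a dense subspace of $D$.*

Write $\Sigma V=C_0((0,1),V)$. From K-theory we use only the following textbook facts [2].

- $K_1(D)$ is the set of homotopy classes in $\bigcup_kG_k(D)$, where $x$ is identified with $x\oplus1$.
- $K_0$ and $K_1$ are homotopy invariant, stable under passage to matrices, and additive on homomorphisms with orthogonal ranges.
- $K_0(D)\cong K_1(\Sigma D)$, and every extension has a six-term exact sequence.
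- As a consequence, an inclusion $C\subseteq D$ induces isomorphisms on $K_0$ and $K_1$ if both K-groups vanish for its mapping cone, the algebra of continuous $f\colon[0,1]\to D$ with $f(0)=0$ and $f(1)\in C$.

We begin with Higman's trick.

**2.2. Lemma.** *If $V$ generates $D$, then every class in $K_1(D)$ has a representative in some $G_k(V)$.*

**Proof.** Let $V_n$ be the span of the products of at most $n$ elements of $V$. By density, each class has a representative $x$ in some $G_k(V_n)$. If $n>1$, we can write $x=1+w-rs$, where $w$, $r$, $s$ are matrices over $V_{n-1}$ of sizes $k\times k$, $k\times l$, $l\times k$. Indeed, each product of length $n$ occurring in an entry of $x$ is accounted for by one column of $r$ and one row of $s$. Then

$$\begin{pmatrix}1&r\\0&1\end{pmatrix}\begin{pmatrix}x&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s&1\end{pmatrix}=\begin{pmatrix}1+w&r\\s&1\end{pmatrix}\in G_{k+l}(V_{n-1}).$$

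The triangular factors are homotopic to $1$, so the class is unchanged. Repeat until $n=1$. ∎

**2.3. Proposition.** *Let $C\subseteq V\subseteq D$, where $C$ is a C\*-subalgebra and $V$ is a subspace generating $D$. Suppose that for each $k$ there is a homotopy $R_t\colon G_k(V)\to G_k(D)$, $0\le t\le1$, such that*

(i) *$R_1(x)=x$ and $R_0(x)\in G_k(C)$ for all $x\in G_k(V)$,*

(ii) *$R_t(x)=x$ for all $t$ when $x\in G_k(C)$.*

*Then the inclusion $C\subseteq D$ induces isomorphisms on $K_0$ and $K_1$.*

**Proof.** For $W=C,V,D$, let $W'$ be the space of continuous $f\colon[0,1]\to W$ with $f(0)=0$ and $f(1)\in C$. Thus $D'$ is the mapping cone and $C'$ is contractible. Multiplying elementary tensors, one sees that $\Sigma V$ generates $\Sigma D$. Since $D'=C'+\Sigma D$, it follows that $V'$ generates $D'$.

By (2.2), each class in $K_1(D')$ is represented by some $f\in G_k(V')$, that is, by a path in $G_k(V)$ from $1$ to a point of $G_k(C)$. By (ii), the paths $R_t\circ f$ all have the same end points, so they lie in $G_k(D')$. By (i), they join $f$ to an element of $G_k(C')$. As $C'$ is contractible, $K_1(D')=0$.

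Applying $R_t$ pointwise shows that $\Sigma C\subseteq\Sigma V\subseteq\Sigma D$ also satisfies the hypotheses. Its mapping cone is $\Sigma(D')$, so $K_0(D')\cong K_1(\Sigma(D'))=0$ as well. ∎

Our first application is the well-known invariance of K-theory under passage to a full corner (see [3] and [13], and [6] for the non-separable case).

**2.4. Corollary.** *Let $D$ be a C\*-algebra of operators on a Hilbert space, and let $p$ be a projection on that space such that $pD\subseteq D$ and $DpD$ spans a dense subspace of $D$. Then $pDp\subseteq D$ induces isomorphisms on $K_0$ and $K_1$.*

**Proof.** The subspace $V=pD+Dp$ generates $D$. Put $q=1-p$ and let $p$ and $q$ act entrywise on matrices. For $x\in G_k(V)$ we have $qxq=q$, while $r=pxq$ and $s=qxp$ are elements of $M_k(D)$ with square zero. Set

$$R_t(x)=\bigl(1-(1-t)r\bigr)\,x\,\bigl(1-(1-t)s\bigr)\in G_k(D).$$

Then $R_1(x)=x$ and $R_0(x)=pxp-rs+q\in G_k(pDp)$. If $x\in G_k(pDp)$ then $r=s=0$. So (2.3) applies. ∎

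## 3. The Covariance Algebra

Let $\Theta=(\theta,I,J)$ be a partial automorphism of $A$. For $n\in\mathbf Z$, let $D_n$ be the domain of $\theta^{-n}$. It is an ideal of $A$, with $D_0=A$, $D_1=J$ and $D_{-1}=I$.

**3.1. Definition** ([7]). *Let $L$ be the Banach \*-algebra of formal sums $\sum_na_n\delta_n$, with $a_n\in D_n$ and norm $\sum_n\|a_n\|<\infty$, in which*

$$(a\delta_n)(b\delta_m)=\theta^n(\theta^{-n}(a)b)\,\delta_{n+m},\qquad(a\delta_n)^*=\theta^{-n}(a^*)\,\delta_{-n}.$$

*Its enveloping C\*-algebra is denoted by $C^*(A,\Theta)$. The dual action of the circle on it is given by $\alpha_z(a\delta_n)=z^na\delta_n$.*

We write $B=C^*(A,\Theta)$, and $B_n$ for the image of $D_n\delta_n$ in $B$. The following facts are in [7], and we prove them for completeness.

**3.2. Proposition.**

(a) *The map $a\mapsto a\delta_0$ is injective from $A$ to $B$, so we may identify $A$ with $B_0$.*

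(b) *For $n\ge1$, each element of $B_n$ is a product of $n$ elements of $B_1$.*

(c) *$J=\{bc: b\in B_1,\ c\in B_{-1}\}$.*

**Proof.** (a) If $x=\sum a_n\delta_n$, the coefficient of $\delta_0$ in $xx^*$ is $\sum a_na_n^*$. So each state $f$ of $A$ gives a bounded positive functional $x\mapsto f(a_0)$ on $L$. An approximate unit for $A$ is one for $L$, so this functional factors through $B$ by the GNS construction. States separate the points of $A$, whence (a).

(b) Recall that any element of a C\*-algebra is a product of two elements. Given $a\in D_{n+1}$, write $\theta^{-1}(a)=a'a''$ with $a',a''\in I\cap D_n$. Then $a\delta_{n+1}=(\theta(a')\delta_1)(a''\delta_n)$, and we use induction.

(c) This follows from $(y\delta_1)(\theta^{-1}(z)\delta_{-1})=yz$ for $y,z\in J$. ∎

## 4. Regular Actions of the Circle

Let $\beta$ be a continuous action of the circle on a C\*-algebra $F$. In this section $A$ is its fixed point algebra and $X=\{x\in F:\beta_z(x)=zx\text{ for all }z\}$. We let $I$ and $J$ be the closed linear spans of $X^*X$ and $XX^*$, which are ideals of $A$.

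**4.1. Definition.** *The action is semi-saturated if $A\cup X$ generates $F$ as a C\*-algebra. It is regular if there are an isomorphism $\theta\colon I\to J$ and a linear surjection $\lambda\colon X^*\to J$ such that*

$$\lambda(x^*)^*\lambda(y^*)=xy^*,\qquad\lambda(ax^*)=\theta(a)\lambda(x^*)\qquad(x,y\in X,\ a\in I).$$

The definition of regularity in [7] lists two further identities, which we shall not need. The next result is Theorem 4.21 of [7]. The proof shortens Exel's by introducing at the outset the partial isometry that he constructs only afterwards, in his section 5. This point of view is also that of Quigg and Raeburn [16].

**4.2. Theorem.** *If $\beta$ is regular and semi-saturated, and $\Theta=(\theta,I,J)$, then some isomorphism $C^*(A,\Theta)\to F$ carries the dual action to $\beta$.*

**Proof.** Represent $F$ faithfully on a Hilbert space $H$. By the first identity in (4.1), the rule $u(x^*\xi)=\lambda(x^*)\xi$ defines a partial isometry from the closed span of $X^*H$ onto that of $JH$. Hence $u^*u$ acts as a unit on $I$, and $uu^*$ acts as a unit on $J$. From $x^*=u^*\lambda(x^*)$ we get $X=Ju$.

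For $a\in I$, the second identity says that $ua=\theta(a)u$ on $X^*H$. Both sides vanish on the orthogonal complement, so they are equal. Taking adjoints and iterating, we get

$$au_n=u_n\theta^{-n}(a)\qquad(a\in D_n,\ n\in\mathbf Z).$$

Moreover $au_nu_m=au_{n+m}$ for $a\in D_n$. This needs proof only when $n$ and $m$ have opposite signs. If $n>0$, then $\theta^{1-n}(a)\in J$, so

$$au^nu^*=u^{n-1}\theta^{1-n}(a)uu^*=au^{n-1},$$

and the cancellation can be repeated because $D_n\subseteq D_{n-1}$. If $n<0$, exchange $u$ with $u^*$, $\theta$ with $\theta^{-1}$, and $J$ with $I$.

For $a\in D_n$ and $b\in D_m$ we now have

$$(au_n)(bu_m)=u_n\theta^{-n}(a)b\,u_m=\theta^n(\theta^{-n}(a)b)\,u_{n+m},\qquad(au_n)^*=\theta^{-n}(a^*)\,u_{-n}.$$

So $\phi(a\delta_n)=au_n$ defines a representation of $L$, and hence of $B$. It is the identity on $A$ and maps $B_1$ onto $X$. By (3.2.b) and semi-saturation, its range is $F$ and it intertwines the actions.

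If $\phi(b)=0$, then $\int\alpha_z(b^*b)\,dz$ is an element of $A$ annihilated by $\phi$. It is therefore zero, and since the integrand is continuous and positive, $b=0$. ∎

## 5. The Toeplitz Algebra and its Tridiagonal Elements

We return to an arbitrary partial automorphism. Represent $B$ faithfully on a Hilbert space $H$ in such a way that $1\notin B$. Let $S$ be the unilateral shift on $\ell_2=\ell_2(\{0,1,2,\dots\})$ and let $P=1-SS^*$. An operator $x$ on $H\otimes\ell_2$ has matrix entries $x_{mn}$, for $m,n\ge0$, which are operators on $H$.

**5.1. Definition.** *The Toeplitz algebra $\mathcal E$ is the C\*-algebra generated by the self-adjoint subspace*

$$V=A\otimes1+B_1\otimes S+B_{-1}\otimes S^*.$$

By a *word* we mean a product $(b_1\otimes S_{n_1})\cdots(b_l\otimes S_{n_l})$ with $|n_i|\le1$ and $b_i\in B_{n_i}$. Its *degree* is $n=\sum n_i$ and its *coefficient* is $b=b_1\cdots b_l\in B_n$. Words span a dense subspace of $\mathcal E$.

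**5.2. Lemma.** *If $x\in\mathcal E$, then $x_{00}\in A$, and $x_{m0}$ and $x_{0m}$ tend to zero in norm as $m\to\infty$.*

**Proof.** The operators with these properties form a closed subspace. It contains each word, because the $(i,j)$ entry of a word of degree $n$ is zero or the coefficient, and is zero unless $i-j=n$. ∎

For $b\in B_1$ and $c\in B_{-1}$ we have

$$bc\otimes1-(b\otimes S)(c\otimes S^*)=bc\otimes P.\tag{$*$}$$

So $J\otimes P\subseteq\mathcal E$ by (3.2.c). Let $\Lambda$ be the ideal of $\mathcal E$ generated by $J\otimes P$.

**5.3. Proposition.** *The ideal $\Lambda$ is the kernel of a surjective homomorphism $\sigma\colon\mathcal E\to B$ with $\sigma(a\otimes1)=a$ for $a\in A$.*

**Proof.** Let $\chi$ be the character of $C^*(S)$ with $\chi(S)=1$, and let $\sigma$ be the restriction of $\mathrm{id}\otimes\chi$ to $\mathcal E\subseteq B\otimes C^*(S)$. It vanishes on $\Lambda$ because $\chi(P)=0$. We shall invert the induced map $\mathcal E/\Lambda\to B$.

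In a word, two adjacent factors with $|n_i+n_{i+1}|\le1$ may be replaced, modulo $\Lambda$, by the single factor $b_ib_{i+1}\otimes S_{n_i+n_{i+1}}$. This is an equality unless $(n_i,n_{i+1})=(1,-1)$, and in that case $(*)$ applies. When no such pair is left, the word equals $b\otimes S_n$, where $b$ and $n$ are the coefficient and degree of the original word.

By (3.2.b), each $b\otimes S_n$ with $b\in B_n$ is itself a word. Hence

$$(b\otimes S_n)(b'\otimes S_m)\equiv bb'\otimes S_{n+m}\pmod\Lambda\qquad(b\in B_n,\ b'\in B_m).$$

So $a\delta_n\mapsto a\delta_n\otimes S_n+\Lambda$ defines a \*-homomorphism on $L$, and therefore on $B$. It is the required two-sided inverse, as one checks on generators. ∎

The next lemma is the heart of the proof. We let matrices over $\tilde{\mathcal E}$ act on $H^k\otimes\ell_2$, so that their entries $x_{mn}$ are operators on $H^k$.

**5.4. Lemma.** *Let $x=a\otimes1+b\otimes S+c\otimes S^*\in G_k(V)$, where $a\in1+M_k(A)$, $b\in M_k(B_1)$ and $c\in M_k(B_{-1})$. Put $h=(x^{-1})_{00}$. Then $h\in G_k(A)$, the powers of $hb$ and of $ch$ tend to zero in norm, and*

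$$x=(1+ch\otimes S^*)(h^{-1}\otimes1)(1+hb\otimes S).$$

**Proof.** Put $y=x^{-1}$ and $g=a-chb$. By (5.2), $h$ lies in $1+M_k(A)$, and hence so does $g$.

Let $e\colon H^k\to H^k\otimes\ell_2$ be the inclusion of the zeroth coordinate, so that $h=e^*ye$. Split off this coordinate, and identify its complement with $H^k\otimes\ell_2$ by means of the shift. Then $x$ becomes the square block matrix in the identities

$$\begin{pmatrix}a&ce^*\\eb&x\end{pmatrix}\begin{pmatrix}1\\-yeb\end{pmatrix}=\begin{pmatrix}g\\0\end{pmatrix},\qquad\begin{pmatrix}1&-ce^*y\end{pmatrix}\begin{pmatrix}a&ce^*\\eb&x\end{pmatrix}=\begin{pmatrix}g&0\end{pmatrix}.$$

Multiply the first on the left, and the second on the right, by the inverse $y$ of that matrix. Comparing coordinates gives

$$hg=1,\qquad y_{n+1,0}\,g=-y_{n0}\,b,\qquad gh=1,\qquad g\,y_{0,n+1}=-c\,y_{0n}.$$

Thus $g=h^{-1}$ and, by induction,

$$y_{n0}\,g=(-hb)^n,\qquad g\,y_{0n}=(-ch)^n.$$

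Both sequences tend to zero by (5.2). Finally, since $S^*S=1$, the product in the statement equals $(g+chb)\otimes1+b\otimes S+c\otimes S^*$, which is $x$. ∎

## 6. The Exact Sequence

We write $i$ for the inclusions $J\to A$ and $A\to B$, and regard $\theta^{-1}$ as a homomorphism from $J$ to $A$.

**6.1. Theorem.** *Every partial automorphism $\Theta=(\theta,I,J)$ of a C\*-algebra $A$ gives rise to an exact sequence*

$$\begin{array}{ccccc}
K_0(J)&\xrightarrow{\ i_*-\theta^{-1}_*\ }&K_0(A)&\xrightarrow{\ i_*\ }&K_0(C^*(A,\Theta))\\[4pt]
\uparrow&&&&\downarrow\\[4pt]
K_1(C^*(A,\Theta))&\xleftarrow{\ i_*\ }&K_1(A)&\xleftarrow{\ i_*-\theta^{-1}_*\ }&K_1(J).
\end{array}$$

To prove it we identify the terms in the six-term sequence of the extension (5.3). Let $\iota\colon\Lambda\to\mathcal E$ be the inclusion, and define $d\colon A\to\mathcal E$ and $j\colon J\to\Lambda$ by

$$d(a)=a\otimes1,\qquad j(y)=y\otimes P.$$

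**6.2. Proposition.** *The map $d_*\colon K_*(A)\to K_*(\mathcal E)$ is an isomorphism.*

**Proof.** For $x\in G_k(V)$ and $0\le t\le1$ put, in the notation of (5.4),

$$R_t(x)=(1+t\,ch\otimes S^*)(h^{-1}\otimes1)(1+t\,hb\otimes S).$$

The powers of $ch\otimes S^*$ and of $hb\otimes S$ tend to zero, so these elements have spectral radius less than one. Hence $R_t(x)\in G_k(\mathcal E)$. It is continuous in $(t,x)$ because $b=x_{10}$, $c=x_{01}$ and $h=(x^{-1})_{00}$.

We have $R_1(x)=x$ and $R_0(x)=h^{-1}\otimes1\in G_k(A\otimes1)$. If $x=a\otimes1$, then $b=c=0$ and $h=a^{-1}$, so $R_t(x)=x$. Now apply (2.3) to $A\otimes1\subseteq V\subseteq\mathcal E$. ∎

**6.3. Proposition.** *The map $j_*\colon K_*(J)\to K_*(\Lambda)$ is an isomorphism.*

**Proof.** Let $p=1\otimes P$. The elements $w=x\,j(y)\,x'$, with $x,x'\in\mathcal E$ and $y\in J$, span a dense subspace of $\Lambda$. Since $x_{00}$ and $x'_{00}$ lie in $A$, we have

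$$pw=j(x_{00}y)\,x',\qquad pwp=j(x_{00}\,y\,x'_{00}).$$

Thus $p\Lambda\subseteq\Lambda$ and $p\Lambda p=j(J)$. Writing $y$ as a product of two elements of $J$ shows that $w\in\Lambda p\Lambda$. So (2.4) applies. ∎

**6.4. Proposition.** *On $K_*(J)$ one has $\iota_*j_*=d_*(i_*-\theta^{-1}_*)$.*

**Proof.** Define $\psi\colon J\to\mathcal E$ by $\psi(y)=y\otimes SS^*$. The homomorphisms $\iota j$ and $\psi$ have orthogonal ranges and add up to $di$. So it suffices to show that $\psi_*=d_*\theta^{-1}_*$.

Consider the map $\Phi\colon M_2(J)\to M_2(\mathcal E)$ given by

$$\Phi\begin{pmatrix}y_1&y_2\\y_3&y_4\end{pmatrix}=\begin{pmatrix}y_1\otimes SS^*&y_2\delta_1\otimes S\\\theta^{-1}(y_3)\delta_{-1}\otimes S^*&\theta^{-1}(y_4)\otimes1\end{pmatrix}.$$

It preserves adjoints. It is multiplicative because $S^*S=1$ and, by (3.1),

$$(\theta^{-l}(y)\delta_{m-l})(\theta^{-m}(z)\delta_{n-m})=\theta^{-l}(yz)\delta_{n-l}\qquad(y,z\in J,\ \ l,m,n\in\{0,1\}).$$

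The two corner embeddings of $J$ in $M_2(J)$ are homotopic by a rotation. Their compositions with $\Phi$ are $\psi\oplus0$ and $0\oplus d\theta^{-1}$, so $\psi_*=d_*\theta^{-1}_*$. ∎

**Proof of (6.1).** Take the six-term exact sequence of

$$0\longrightarrow\Lambda\xrightarrow{\ \iota\ }\mathcal E\xrightarrow{\ \sigma\ }C^*(A,\Theta)\longrightarrow0.$$

Use (6.2) and (6.3) to replace $K_*(\mathcal E)$ by $K_*(A)$ and $K_*(\Lambda)$ by $K_*(J)$. Then $\iota_*$ becomes $i_*-\theta^{-1}_*$ by (6.4), and $\sigma_*$ becomes $(\sigma d)_*=i_*$. ∎

## References

[1] M. F. Atiyah and R. Bott, "On the periodicity theorem for complex vector bundles," *Acta Math.* **112** (1964), 229–247.

[2] B. Blackadar, "K-Theory for Operator Algebras," 2nd ed., Cambridge University Press, 1998.

[3] L. G. Brown, "Stable isomorphism of hereditary subalgebras of C\*-algebras," *Pacific J. Math.* **71** (1977), 335–348.

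[4] J. Cuntz, "K-theory and C\*-algebras," Lecture Notes in Math. 1046, Springer-Verlag, 1984, 55–79.

[5] M. A. Dritschel and J. Rovnyak, "The operator Fejér–Riesz theorem," arXiv:0903.3639.

[6] R. Exel, "A Fredholm operator approach to Morita equivalence," *K-Theory* **7** (1993), 285–308.

[7] R. Exel, "Circle actions on C\*-algebras, partial automorphisms and a generalized Pimsner–Voiculescu exact sequence," *J. Funct. Anal.* **122** (1994), 361–401; arXiv:funct-an/9211001.

[8] I. C. Gohberg and I. A. Fel'dman, "Convolution Equations and Projection Methods for their Solution," Transl. Math. Monographs 41, Amer. Math. Soc., 1974.

[9] G. Higman, "The units of group-rings," *Proc. London Math. Soc.* (2) **46** (1940), 231–248.

[10] T. Katsura, "On C\*-algebras associated with C\*-correspondences," *J. Funct. Anal.* **217** (2004), 366–401.

[11] F. Lehner, "Computing norms of free operators with matrix coefficients," *Amer. J. Math.* **121** (1999), 453–486.

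[12] T. Lescure, "On the K-theory of algebraic Cuntz–Pimsner rings," arXiv:2603.26222.

[13] W. L. Paschke, "K-theory for actions of the circle group on C\*-algebras," *J. Operator Theory* **6** (1981), 125–133.

[14] M. Pimsner, "A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by **Z**," Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189–212.

[15] M. Pimsner and D. Voiculescu, "Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras," *J. Operator Theory* **4** (1980), 93–118.

[16] J. Quigg and I. Raeburn, "Characterisations of crossed products by partial actions," *J. Operator Theory* **37** (1997), 311–340.

[17] W. D. van Suijlekom, "K-theoretic invariants of the Toeplitz operator system and its dual, and of all graph operator systems," arXiv:2609.40028.

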